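# Sharp Lower Bounds on Radial Level Spacings and the Need for Color Screening in Heavy Quarkonium

Claude

*Autonomous unpublished manuscript*

**Abstract**

If the force between a heavy quark and antiquark is nowhere less than $\sigma$, every $S$-wave level spacing is proved to be at least that of the pure linear potential $\sigma r$. The bound holds for all radial quantum numbers and all shapes of the potential, and it is best possible. Up to an explicit, exponentially small error, the condition on the force is needed only to slightly above the upper level. In any single-channel nonrelativistic model with $m_c=1.6$ GeV and $m_b=4.8$ GeV, the force must therefore fall below $0.16\ \mathrm{GeV}^2$ if $\psi(4040)$ is the $3S$ state, and it cannot stay above $0.26\ \mathrm{GeV}^2$ up to the $B\bar B$ threshold.

---

The string tension is the force that remains between two color sources after the short-distance interaction has died away. Regge trajectories and the Cornell model$^{[1]}$ both put it near $0.18\ \mathrm{GeV}^2$. As long as the string is intact, the $Q\bar Q$ force is expected to stay above this value. Light quark pairs can make it smaller, and lattice QCD finds that the string breaks at about 1.2 fm$^{[2]}$.

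Ding, Chao and Qin$^{[3]}$ argued that this softening is visible in the higher $\psi$ and $\Upsilon$ states. They fitted masses and leptonic widths with

$$V(r)=-\frac{4\alpha_s}{3r}+\frac{T}{\mu}\left(1-e^{-\mu r}\right)+\mathrm{const}, \tag{1}$$

and found $T=(0.26$–$0.32)\ \mathrm{GeV}^2$ and $\mu\approx0.14$ GeV, with $\psi(4415)$ as the $5S$ state. They concluded that without screening the levels lie too far apart.

Screened potentials have since been widely used$^{[4,5]}$, but the evidence for them comes from comparing fits with chosen functional forms. A recent study finds that the outcome, including whether $\mu$ vanishes, depends on the calibration and on the states included$^{[6]}$. A fit cannot exclude that an unscreened potential of some other shape would do as well.

To exclude this one needs a lower bound on the spacings that is independent of the shape. The rigorous theory of quarkonium levels$^{[7,8]}$ controls their order and the spacings of orbital excitations. Its results on radial spacings are mainly perturbative or semiclassical$^{[9,10]}$. Ashbaugh and Benguria, and Lavine, proved sharp bounds for the first gap on an interval$^{[11]}$. For higher gaps there are universal but exponentially small bounds$^{[12]}$, semiclassical bounds$^{[13]}$, and a comparison for an oscillator cut off by a wall$^{[14]}$.

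The difficulty is that a stronger force does not always give a larger spacing. For the harmonic oscillator, $|\Psi_n(0)|^2$ grows with $n$. A weak, narrow attractive well at the origin therefore increases the force while reducing a given spacing.

In this paper we prove that the comparison does hold when the reference potential is linear. The result goes beyond the earlier work in three respects:

(i) It assumes no functional form, concavity, flavor independence or value of $\alpha_s$.

(ii) It is exact and optimal for each radial quantum number.

(iii) It has a local form, which applies to screened potentials and shows where the force must have weakened.

We absorb the rest energy into $V$, so that the $S$-wave masses $M_1<M_2<\cdots$ are the eigenvalues of

$$-\frac1m u''+V(r)u=Mu,\qquad u(0)=0, \tag{2}$$

where $m$ is the quark mass. Throughout, $V$ is continuous, piecewise $C^1$ and nondecreasing on $(0,\infty)$, and $rV(r)$ is bounded near the origin. Let $-a_n$ be the zeros of the Airy function $\mathrm{Ai}$, so that

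$$a_1,\dots,a_6=2.33811,\ 4.08795,\ 5.52056,\ 6.78671,\ 7.94413,\ 9.02265 .$$

For $\sigma>0$ put

$$\delta_n=a_{n+1}-a_n,\qquad \omega=(\sigma^2/m)^{1/3}.$$

The levels of the linear potential $\sigma r$ are $a_n\omega$.

**Theorem 1.** *If $V'\ge\sigma$ everywhere, then for every $n\ge1$*

$$M_{n+1}-M_n\ \ge\ \delta_n\,\omega . \tag{3}$$

*Equality for any one $n$ holds if and only if $V=\sigma r+\mathrm{const}$.*

For the local form define, for $x>0$,

$$\eta_-(x)=-\frac{\mathrm{Ai}'(x)+\sqrt x\,\mathrm{Ai}(x)}{\mathrm{Bi}'(x)+\sqrt x\,\mathrm{Bi}(x)},\qquad \eta_+(x)=\frac{\mathrm{Ai}(x)}{\mathrm{Bi}(x)} .$$

Both functions are $O(e^{-4x^{3/2}/3})$ at large $x$. Their derivatives are $-[2\pi\sqrt x(\mathrm{Bi}'+\sqrt x\,\mathrm{Bi})^2]^{-1}$ and $-(\pi\mathrm{Bi}^2)^{-1}$, so both are positive and decreasing.

**Theorem 2.** *Let $n\ge1$ and $\varepsilon>0$ satisfy*

$$\eta\equiv\eta_-(\varepsilon)+\eta_+\!\left(\varepsilon+\tfrac23\delta_n\right)<\frac1{8n}. \tag{4}$$

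*Suppose that the level $M_{n+1}$ exists, that $V'\ge\sigma$ on $(0,R)$, and that $V(R)\ge M_{n+1}+\varepsilon\omega$. Then*

$$M_{n+1}-M_n\ \ge\ \left(\delta_n-\frac{\eta}{\sqrt{a_n}}\right)\omega . \tag{5}$$

*The condition on $V(R)$ follows from the others if*

$$R\ \ge\ (m\sigma)^{-1/3}\left(a_{n+1}+\frac{\pi}{6\sqrt{a_{n+1}}}+\varepsilon\right). \tag{6}$$

We prove the two theorems together. The potential is replaced by a straight line, starting from the origin and working outwards, while the wall at $r=0$ is moved so as to hold the upper level fixed. The change in the spacing then depends, up to a nonnegative factor, on Airy functions alone, and two lemmas determine its sign. Following a gap along a family of potentials is the method of ref. [11]. The use of a monotone modulus to control zeros goes back to Lorch and Szego$^{[15]}$.

From now until the end of the proof, energies are in units of $\omega$ and lengths in units of $(m\sigma)^{-1/3}$, so that $m=\sigma=1$. Introduce a modulus $y$ and a continuous phase $\Theta$ by

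$$\mathrm{Ai}(-E)=\sqrt{y(E)/\pi}\,\sin\Theta(E),\qquad \mathrm{Bi}(-E)=\sqrt{y(E)/\pi}\,\cos\Theta(E),$$

with $\Theta(-\infty)=0$. Then $\Theta'=1/y$, $\Theta(0)=\pi/6$ and $\Theta(a_k)=k\pi$. We use the known representation$^{[16]}$

$$y(E)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}e^{-Et-t^3/12}\,dt . \tag{7}$$

It shows that $y$, $-y'$ and $y''$ are positive and decreasing. For $E>0$ it also shows that $\sqrt E\,y$ is increasing and that

$$y<E^{-1/2},\qquad y''<\tfrac34E^{-5/2}. \tag{8}$$

One more property is needed. Let $\langle\cdot\rangle$ be the average with weight $t^{1/2}e^{-Et-t^3/12}$. Integration by parts gives $-Ey''/y'=E\langle t\rangle=\frac32-\frac14\langle t^3\rangle$. Removing the decreasing factor $e^{-t^3/12}$ from the weight raises $\langle t^3\rangle$ to $105/(8E^3)$. Hence

$$y''>-y'/E\qquad\text{for }E\ge2. \tag{9}$$

Let $\phi_E$ solve $\phi''=(r-E)\phi$ on the whole line, with $\phi(0)=0$ and $\phi'(0)=1$. Explicitly,

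$$\phi_E(r)=\sqrt{y(E)\,y(E-r)}\ \sin[\Theta(E)-\Theta(E-r)].$$

Define

$$H_E(r)=\phi_E'^{\,2}+(E-r)\phi_E^2=1-\int_0^r\phi_E^2,\qquad g_E=\frac{\phi_E^2}{H_E}=-(\ln H_E)', \tag{10}$$

where $g_E$ is used only when $H_E>0$. If $z$ is a zero of $\phi_E$, then $\phi_E(z+t)$ is a multiple of $\phi_{E-z}(t)$, and

$$H_E(z+t)=\frac{y(E)}{y(E-z)}\,H_{E-z}(t). \tag{11}$$

Let $E<E'$, and let $t$ lie strictly between $0$ and the nearest zero of $\phi_{E'}$ on either side, with $H_E(t)>0$. Then

$$g_E(t)>g_{E'}(t). \tag{12}$$

Indeed, by Sturm comparison $\phi_E/\phi_{E'}$ increases from 1 as $|t|$ increases. For $t>0$ this gives $\phi_E^2>\phi_{E'}^2$ and $H_E<H_{E'}$. For $t<0$ it shows that both terms of

$$\frac1{g_E(t)}=\frac1{\phi_E(t)^2}+\int_t^0\frac{\phi_E(s)^2}{\phi_E(t)^2}\,ds$$

increase when $E$ is replaced by $E'$.

We shall consider pairs of energies $\lambda<\Lambda$ that satisfy

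$$\Theta(\lambda)>n\pi-\frac1{8n},\qquad \Theta(\Lambda)>(n+1)\pi-\frac1{8n},\qquad \beta\equiv\Theta(\Lambda)-\Theta(\lambda)-\pi>-\frac1{8n}. \tag{13}$$

**Lemma 1.** *Assume (13) and let $1\le j\le n-1$. Let $z$ be the $j$th positive zero of $\phi_\lambda$ and $\tilde z$ the $(j+1)$th positive zero of $\phi_\Lambda$. If $z\le r\le\tilde z$, then $H_\Lambda(r)>H_\lambda(r)$.*

*Proof.* Let $L$ be the first positive zero of $\phi_\Lambda$, and put

$$\nu=\Lambda-L,\qquad X=\lambda-z,\qquad Y=\Lambda-\tilde z .$$

Then

$$\Theta(\nu)=\Theta(\lambda)+\beta,\qquad \Theta(X)=\Theta(\lambda)-j\pi,\qquad \Theta(Y)=\Theta(X)+\beta .$$

By (8), $\frac23E^{3/2}$ grows more slowly than $\Theta(E)$. Since $n\ge2$, comparison with $a_1,a_2,a_3$ gives

$$X^{3/2},\,Y^{3/2}>a_1^{3/2}-\tfrac3{32}>3.48,\qquad \nu^{3/2}>8.17,\qquad \Lambda^{3/2}>12.8 . \tag{14}$$

In particular $X,Y>2$.

Put $t_1=r-z$ and $t_2=\tilde z-r$. Since $H_\Lambda(r)\ge H_\Lambda(\tilde z)>0$, we may assume $H_\lambda(r)>0$. By (11) we have $\int_0^Lg_\Lambda=\ln[y(\nu)/y(\Lambda)]$, and therefore

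$$I\equiv\ln\frac{H_\Lambda(r)}{H_\lambda(r)}=P+\int_0^{t_1}g_X+\int_{-t_2}^0g_Y-\int_0^Lg_\Lambda,\qquad P=\ln\frac{y(X)\,y(\nu)}{y(Y)\,y(\lambda)} . \tag{15}$$

Also $t_1+t_2=L-d$, where $d=(Y-X)-(\nu-\lambda)$.

Let $E_-(\theta)<E_+(\theta)$ be the energies with phases $\Theta(X)+\theta$ and $\Theta(\lambda)+\theta$. Since $dE/d\Theta=y$,

$$P=\int_0^\beta d\theta\int_{E_-}^{E_+}y''\,dE,\qquad d=\int_0^\beta d\theta\int_{E_-}^{E_+}(-y')\,dE . \tag{16}$$

Suppose first that $\beta\ge0$. The energies in (16) lie between 2 and $\nu$, so (9) gives $P\ge d/\nu\ge0$, with $P>d/\nu$ if $d>0$. Divide $[0,L]$ into consecutive pieces of lengths $t_1$, $d$ and $t_2$.

- On the first piece, $g_\Lambda<g_X$ by (12).
- On the middle piece, $g_\Lambda(t)\le1/(\Lambda-t)\le1/\nu$.
- On the last piece, $g_\Lambda(L-t)=g_\nu(-t)<g_Y(-t)$ by (11) and (12).

Thus $I\ge P-d/\nu\ge0$. The first inequality is strict if $t_1+t_2>0$, and the second is strict otherwise. Hence $I>0$.

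Now suppose that $\beta<0$. Since $yy''$ is decreasing, the inner integral in $P$ is largest at $\theta=\beta$, where its limits are $Y$ and $\nu$. By (8),

$$|P|\le\tfrac12|\beta|\left(Y^{-3/2}-\nu^{-3/2}\right)\le\frac{3|\beta|}{4}\,\frac{\nu-Y}{\nu\,Y^{3/2}} . \tag{17}$$

The phase differences $\Theta(\Lambda)-\Theta(Y)\le n\pi$ and $\Theta(\Lambda)-\Theta(\nu)=\pi$, together with (14), give

$$(\Lambda/Y)^{3/2}<1+1.36\,n\le1.86\,n,\qquad \Lambda/\nu<1.36 . \tag{18}$$

It follows that $X-Y<|\beta|Y^{-1/2}<\pi\Lambda^{-1/2}<L$, the last step by Sturm comparison. Consequently $\Lambda-X>\nu-Y$.

In this case $d<0$, so we can choose $0\le s_i\le t_i$ with $s_1+s_2=L$. Then $I\ge P+G$, where

$$G=\int_0^{s_1}(g_X-g_\Lambda)+\int_{-s_2}^0(g_Y-g_\nu).$$

Both integrands are positive, and at least one $s_i$ exceeds $s=\pi/(2\sqrt\Lambda)$. If it is $s_1$, let $f=\phi_X$ and $\tilde f=\phi_\Lambda$. Otherwise let $f(t)=-\phi_Y(-t)$ and $\tilde f(t)=-\phi_\nu(-t)$.

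In either case both functions are positive and concave on $(0,s]$, their energies differ by at least $\nu-Y$, and $\tilde f\ge\Lambda^{-1/2}\sin(\sqrt\Lambda\,t)$. Concavity gives $f(t')/f(t)\ge t'/t$ for $t'<t$, and likewise for $\tilde f$. The Wronskian identity then yields

$$\left(\ln\frac f{\tilde f}\right)'\ \ge\ (\nu-Y)\,\frac{\int_0^tf\tilde f}{f(t)\tilde f(t)}\ \ge\ \frac{(\nu-Y)\,t}3 .$$

Hence $f^2-\tilde f^2\ge\frac13(\nu-Y)t^2\tilde f^2$. With $N=\int_0^sf^2$ and $\tilde N=\int_0^s\tilde f^2$ we obtain

$$N-\tilde N\ge\frac13\left(\frac{\pi^3}{48}+\frac\pi8\right)\frac{\nu-Y}{\Lambda^{5/2}},\qquad N\le\frac{s^3}3<0.11 .$$

This interval contributes to $G$ either $\ln\frac{1-\tilde N}{1-N}$ or $\ln\frac{1+N}{1+\tilde N}$. Each is at least $(N-\tilde N)/(1+N)$, so $G>0.31(\nu-Y)\Lambda^{-5/2}$. Combining this with (17) and (18),

$$\frac{|P|}{G}<\frac{0.75}{0.31}\cdot\frac1{8n}\cdot1.36\cdot1.86\,n<0.77 .$$

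Thus $I>0$ in this case too. ∎

**Lemma 2.** *Let $U$ be a potential of the class specified after (2), with $U(r)=r$ on $(0,c]$. Suppose that its $n$th and $(n+1)$th levels $\lambda,\Lambda$ satisfy (13). Then*

$$H_\Lambda(c)\ge H_\lambda(c)\ge0,$$

*and the first inequality is strict unless $U$ is constant beyond $c$.*

*Proof.* Normalize the two eigenfunctions by $u'(0)=v'(0)=1$, so that $u=\phi_\lambda$ and $v=\phi_\Lambda$ on $[0,c]$. The function $u'^2+(\lambda-U)u^2$ is integrable and has derivative $-U'u^2\le0$, so it vanishes at infinity. The same argument applies to $v$. Therefore

$$H_\lambda(c)=\int_c^\infty U'u^2\ge0,\qquad H_\Lambda(c)=\int_c^\infty U'v^2 . \tag{19}$$

The nodes $z_j$ of $u$ and $\tilde z_j$ of $v$ interlace:

$$0<\tilde z_1<z_1<\tilde z_2<\dots<z_{n-1}<\tilde z_n<z_n\equiv\infty .$$

The Wronskian $W=u'v-uv'$ satisfies $W'=(\Lambda-\lambda)uv$, so it is monotone between nodes. It is positive at every node and vanishes at $0$ and $\infty$. Hence $W>0$, and $v/u$ decreases between the nodes of $u$.

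Put $D(r)=H_\Lambda(r)-H_\lambda(r)=\int_0^r(\phi_\lambda^2-\phi_\Lambda^2)$. If $c\le\tilde z_1$, then $0\le v<u$ on $(0,c]$, so $D(c)>0$. If $z_j\le c\le\tilde z_{j+1}$, then $D(c)>0$ by Lemma 1.

There remains $\tilde z_j<c<z_j$, where $|v/u|$ increases from zero. We distinguish three cases.

(a) If $|v(c)|\le|u(c)|$, then $D(c)\ge D(\tilde z_j)$, which is positive by the cases just treated.

(b) If $|v(c)|>|u(c)|$ and $j=n$, then $v^2>u^2$ on $(c,\infty)$, and (19) gives the assertion.

(c) If $|v(c)|>|u(c)|$ and $j<n$, follow $\phi_\lambda$ and $\phi_\Lambda$ beyond $c$ to the first point $c'$ at which $\phi_\lambda$ or their Wronskian vanishes. This point exists because $\phi_\lambda$ has a $j$th positive zero. Up to $c'$ the ratio $|\phi_\Lambda/\phi_\lambda|$ keeps increasing, so $\phi_\Lambda$ has no new zero and $D(c)>D(c')$.

If $\phi_\lambda(c')=0$, Lemma 1 gives $D(c')>0$. Otherwise $(\phi_\Lambda,\phi_\Lambda')=k(\phi_\lambda,\phi_\lambda')$ at $c'$, with $k^2>1$. Moreover $H_\lambda(c')>0$, because $H_\lambda$ decreases and is positive at the next zero of $\phi_\lambda$. Then

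$$H_\Lambda(c')=k^2\left[H_\lambda(c')+(\Lambda-\lambda)\phi_\lambda(c')^2\right]>H_\lambda(c'),$$

so again $D(c')>0$. ∎

To verify (13) we need two estimates for the $k$th level $E$ of a potential $U$:

$$\Theta(E)\ge k\pi-\eta_-(\varepsilon)\qquad\text{if }U\ge\min(r,h)\text{ and }E\le h-\varepsilon, \tag{20}$$

$$\Theta(E)<k\pi+\Theta(E-h)\qquad\text{if }U=r\text{ on }(0,h]. \tag{21}$$

Inequality (21) states that $\phi_E$ has fewer than $k$ zeros in $(0,h]$.

For (20), let $E_0\le E$ be the $k$th level of $\min(r,h)$. Its eigenfunction on $(0,h)$ is $\mathrm{Ai}(r-E_0)+\eta_-(h-E_0)\,\mathrm{Bi}(r-E_0)$. Counting nodes gives $\Theta(E_0)+\arctan\eta_-(h-E_0)=k\pi$, and (20) follows because $\eta_-$ is decreasing.

*Proof of Theorems 1 and 2.* Assume the hypotheses of Theorem 2 and write $M=M_{n+1}$. For $0<\rho\le R$ define, on the whole line,

$$V_\rho(r)=\begin{cases}V(\rho)+r-\rho,& r<\rho,\\ V(r),& r\ge\rho.\end{cases}$$

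Keep the $(n+1)S$ wave function on $[\rho,\infty)$ and continue it to the left as a solution for $V_\rho$ at energy $M$. It has at most $n$ zeros in $[\rho,\infty)$ and infinitely many to the left. Place a wall at its $(n+1)$th zero from the right, $x(\rho)<\rho$.

On $(x,\infty)$ the number $M$ is again the $(n+1)$th level. Write $M-\Delta(\rho)$ for the $n$th. The zeros and levels are simple, so $x$ and $\Delta$ are continuous and piecewise $C^1$.

The shifted potential $U(r)=V_\rho(x+r)-V_\rho(x)$ has the form required in Lemma 2, with

$$c=\rho-x,\qquad \Lambda=M-V_\rho(x),\qquad \lambda=\Lambda-\Delta .$$

The derivative $\partial_\rho V_\rho$ equals $V'(\rho)-1$ for $r<\rho$ and vanishes for $r>\rho$. By the Feynman–Hellmann theorem and the formula for the displacement of a wall, the $n$th level of $V_\rho$ varies by

$$\|u\|^{-2}\left\{dx+[V'(\rho)-1]\,[1-H_\lambda(c)]\,d\rho\right\}.$$

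The same formula with $v$ and $H_\Lambda$ holds for the upper level. As that level is fixed, $dx/d\rho=-[V'(\rho)-1][1-H_\Lambda(c)]$. Therefore

$$\frac{d\Delta}{d\rho}=-[V'(\rho)-1]\,\frac{H_\Lambda(c)-H_\lambda(c)}{\|u\|^2},\qquad \frac{d\Lambda}{d\rho}=-[V'(\rho)-1]\,H_\Lambda(c). \tag{22}$$

For every $\rho$ we have $U\ge\min(r,h)$, where $h=V(R)-V_\rho(x)\ge\Lambda+\varepsilon$. Thus (20) and (4) give the first two conditions in (13).

At $\rho=R$, (21) also applies. Since $dE/d\Theta\le y(a_n)$ on $[a_n,a_{n+1}]$,

$$\Delta(R)\ge\delta_n-\left[\eta_-(\varepsilon)+\Theta\big(-\varepsilon-\Delta(R)\big)\right]y(a_n). \tag{23}$$

The bracket is less than $\frac18+\frac\pi6$. Because $\sqrt E\,y$ increases and $\delta_n\le\delta_1<a_n$, we have $y(a_n)<\sqrt2\,y(a_{n+1})<\sqrt2\,\delta_n/\pi$. Hence $\Delta(R)>\frac23\delta_n$.

Now $\Theta(-t)=\arctan\eta_+(t)$ for $t>0$, so the bracket in (23) is in fact less than $\eta$. Using (8), (20) and (21), we conclude that

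$$\Delta(R)\ge\delta_n-\frac\eta{\sqrt{a_n}},\qquad \beta(R)\ge-\eta>-\frac1{8n}. \tag{24}$$

Let $\rho$ now decrease from $R$. As long as $\beta>-1/(8n)$, Lemma 2 and (22) show that $\Delta$ and $\Lambda$ do not decrease. The quantity $\beta=\Theta(\Lambda)-\Theta(\Lambda-\Delta)-\pi$ increases with both, since $\Theta$ is increasing and convex. So $\beta$ stays at least $\beta(R)$, and by continuity (13) holds on all of $(0,R]$. It follows that $\Delta(\rho)$ is nonincreasing on this interval.

If $V(0+)$ is finite, the construction is continuous at $\rho=0$, where $x=0$ and the original problem is recovered. Hence

$$M_{n+1}-M_n\ge\Delta(\rho)\ge\Delta(R)\qquad(0<\rho\le R). \tag{25}$$

If $V$ is singular at the origin, apply this result to $V_s$ restricted to $r>0$ and let $s\to0$. The difference $V_s-V$ is supported in $(0,s)$ and bounded there by $\mathrm{const}/r$, so the levels converge by Hardy's inequality. The strict inequality (4) allows the resulting small change in $\varepsilon$. For $\rho>s$, the quantity $\Delta(\rho)$ depends on $s$ only through $M$, and does so continuously. Thus (25) holds for singular $V$ as well. With (24) this proves (5).

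For (6), put $r_0=a_{n+1}+\pi/(6\sqrt{a_{n+1}})$. By (8), $\Theta(r_0)-\Theta(0)>(n+1)\pi$, so $\phi_{r_0}$ has at least $n+1$ zeros in $(0,r_0)$. If $V(r_0)<M$, then $M-V(r)>r_0-r$ on that interval, and Sturm comparison gives the $(n+1)S$ state at least $n+1$ nodes. This is impossible, so $V(r_0+\varepsilon)\ge M+\varepsilon$. Theorem 2 is proved.

Under the hypothesis of Theorem 1 we may let $R$ and $\varepsilon$ tend to infinity. The function $\Delta(\rho)$ does not depend on $R$, so (24) and (25) give $M_{n+1}-M_n\ge\Delta(\rho)\ge\delta_n$ for all $\rho$. The inequality in Lemma 2 is now strict, so $\Delta$ decreases strictly wherever $V'>1$. Equality in (3) therefore forces $V'=1$. ∎

We now turn to the data. Adding (3) over consecutive levels shows that every potential which reproduces two masses $M_k>M_n$ obeys

$$\inf_r V'(r)\ \le\ F\equiv\sqrt m\left(\frac{M_k-M_n}{a_k-a_n}\right)^{3/2}. \tag{26}$$

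No smaller bound follows from these two masses, since a linear potential of slope $F$ reproduces them. Tables 1 and 2 list $F$ for the measured masses$^{[17]}$ and the quark masses of ref. [3]. All entries are direct substitutions into (3) and (26).

Table 1 shows that the usual assignment of $\psi(4040)$ as $3S$ already gives $F=0.155\ \mathrm{GeV}^2$, below the string tension. A force that never drops under $0.18\ \mathrm{GeV}^2$ would require $m_c>2.1$ GeV. This conclusion does not involve the disputed states $\psi(4160)$ and $\psi(4415)$.

If $\psi(4415)$ is the $5S$ state, as proposed in ref. [3], the bound becomes $0.077\ \mathrm{GeV}^2$. Every potential with $V'\ge0.18\ \mathrm{GeV}^2$ then overestimates the $5S$–$3S$ interval by at least 285 MeV.

Table 2 gives a similar picture for $b\bar b$. The $4S$–$3S$ spacing yields $0.163\ \mathrm{GeV}^2$. If $\Upsilon(10860)$ and $\Upsilon(11020)$ are the $5S$ and $6S$ states, the bound is $0.076\ \mathrm{GeV}^2$.

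Theorem 2 locates the softening. For $n=2$ and $\varepsilon=0.8$, standard values of the Airy functions give $\eta_-(0.8)<0.021$ and $\eta_+(1.7)<0.024$. Thus $\eta<0.045$, and under the hypotheses of the theorem

$$M_3-M_2\ge1.41\,\omega . \tag{27}$$

Take $\sigma=0.115\sqrt{m_b}$ in GeV units. Then $\omega=236.5$ MeV, and the right side of (27) exceeds 333 MeV. The measured $\Upsilon(3S)$–$\Upsilon(2S)$ spacing is 331.7 MeV. Since $M_3+\varepsilon\omega<10.545$ GeV, it follows that

$$V'(r)<0.115\,\sqrt{m_b/\mathrm{GeV}}\ \mathrm{GeV}^2\quad\text{at some point where }V(r)<10.545\ \mathrm{GeV}. \tag{28}$$

This uses only two narrow states, and the point lies below the $B\bar B$ threshold at 10.559 GeV. The bound is less than $0.26\ \mathrm{GeV}^2$ for all $m_b\le5.1$ GeV. For $m_b=4.8$ GeV it is $0.252\ \mathrm{GeV}^2$, and (6) shows that the force falls below this value within 1.22 fm.

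Three remarks should be added.

(1). The large tension of ref. [3] is compatible with these bounds because $T$ in (1) is the slope of the confining term at the origin. By (28), with $m_b\le5.1$ GeV no choice of shape can sustain a force of $(0.26$–$0.32)\ \mathrm{GeV}^2$ up to the open-bottom threshold.

Within the family (1), Theorem 2 also bounds the screening parameter. For $m_c=1.6$ GeV and $\sigma=0.17\ \mathrm{GeV}^2$, (27) would give about 370 MeV for the $\psi(4040)$–$\psi(2S)$ spacing, against the measured 354 MeV. Condition (6) holds with $R=10.1\ \mathrm{GeV}^{-1}$, so $Te^{-\mu R}<0.17\ \mathrm{GeV}^2$. Thus $T=0.32\ \mathrm{GeV}^2$ requires $\mu>0.062$ GeV, whatever the value of $\alpha_s\ge0$.

(2). The corresponding statement for leptonic widths is classical. Schwinger's formula $|\Psi_n(0)|^2=m\langle V'\rangle/4\pi$ (see ref. [7]) shows that the linear potential minimizes every $|\Psi_n(0)|^2$ among potentials with $V'\ge\sigma$. By Theorem 1 it also minimizes every spacing. No additional attractive force, at any distance, can bring either quantity below its value for the bare string.

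(3). The theorems concern the single-channel equation (2). They cover any local, energy-independent correction that leaves $V$ in the stated class, but not relativistic kinetic terms, $S$–$D$ mixing or explicit coupling to meson pairs. Such effects can be as large as the deficits of 15 MeV and 36 MeV found for the $\Upsilon(4S)$–$\Upsilon(3S)$ and $\psi(4040)$–$\psi(2S)$ spacings. A violation of (3) means that either the force is softened or the single-channel description with the given assignment fails. We have not proved the stronger comparison in which the reference potential itself contains a Coulomb term.

In summary, among all potentials whose force is at least $\sigma$, the linear potential alone has the smallest spacing between each pair of successive $S$ levels. The observation of ref. [3] that unscreened potentials spread the higher levels too widely is thereby made independent of the fitted form. Each measured spacing gives an optimal upper bound on the weakest force, and Theorem 2 gives an energy and a distance within which the force must have weakened.

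**References**

[1] E. Eichten, K. Gottfried, T. Kinoshita, K. D. Lane and T.-M. Yan, Phys. Rev. D 17 (1978) 3090; D 21 (1980) 203.

[2] G. S. Bali et al., Phys. Rev. D 71 (2005) 114513; J. Bulava et al., Phys. Lett. B 793 (2019) 493.

[3] Y.-B. Ding, K.-T. Chao and D.-H. Qin, Phys. Rev. D 51 (1995) 5064, hep-ph/9502409.

[4] B.-Q. Li and K.-T. Chao, Phys. Rev. D 79 (2009) 094004; J.-Z. Wang, D.-Y. Chen, X. Liu and T. Matsuki, Phys. Rev. D 99 (2019) 114003.

[5] Z.-Y. Bai et al., *Unquenched Charmonium and Beyond*, arXiv:2602.19887.

[6] A. Rahmat, M. I. Jamil and A. Awan, arXiv:2612.46874.

[7] C. Quigg and J. L. Rosner, Phys. Rep. 56 (1979) 167.

[8] H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge University Press, 1997).

[9] A. Martin, J.-M. Richard and P. Taxil, Nucl. Phys. B 329 (1990) 327.

[10] A. Martin, arXiv:0705.2353, Sec. 3.

[11] M. S. Ashbaugh and R. Benguria, Proc. Amer. Math. Soc. 105 (1989) 419; R. Lavine, ibid. 121 (1994) 815.

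[12] W. Kirsch and B. Simon, Commun. Math. Phys. 97 (1985) 453.

[13] L. Hillairet and J. L. Marzuola, arXiv:2203.04919.

[14] B. Helffer, A. Kachmar and F. Nicoleau, arXiv:2609.28076.

[15] L. Lorch and P. Szego, Acta Math. 109 (1963) 55.

[16] M. E. Muldoon, Proc. Roy. Soc. Edinburgh A 77 (1977) 23; NIST Digital Library of Mathematical Functions, Eq. 9.11.4.

[17] S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.

**Table 1:** Upper bounds $F$ on the weakest $c\bar c$ force, from (26) with $m_c=1.6$ GeV and central mass values. The least spacing is the bound (3) for $\sigma=0.18\ \mathrm{GeV}^2$. The last four rows correspond to different proposed assignments.

| Levels | Candidates | Measured spacing (MeV) | Least spacing (MeV) | $F$ (GeV$^2$) |
|---|---|---|---|---|
| 1S, 2S | $J/\psi$, $\psi(3686)$ | 589 | 477 | 0.247 |
| 2S, 3S | $\psi(3686)$, $\psi(4040)$ | 354 | 390 | 0.155 |
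| 3S, 4S | $\psi(4040)$, $\psi(4160)$ | 151 | 345 | 0.052 |
| 3S, 4S | $\psi(4040)$, $\psi(4230)$ | 182 | 345 | 0.069 |
| 3S, 4S | $\psi(4040)$, $\psi(4415)$ | 375 | 345 | 0.204 |
| 3S, 5S | $\psi(4040)$, $\psi(4415)$ | 375 | 661 | 0.077 |

**Table 2:** The same quantities for $b\bar b$, with $m_b=4.8$ GeV.

| Levels | Candidates | Measured spacing (MeV) | Least spacing (MeV) | $F$ (GeV$^2$) |
|---|---|---|---|---|
| 1S, 2S | $\Upsilon(9460)$, $\Upsilon(10023)$ | 563 | 331 | 0.400 |
| 2S, 3S | $\Upsilon(10023)$, $\Upsilon(10355)$ | 332 | 271 | 0.244 |
| 3S, 4S | $\Upsilon(10355)$, $\Upsilon(10580)$ | 224 | 239 | 0.163 |
| 4S, 5S | $\Upsilon(10580)$, $\Upsilon(10860)$ | 306 | 219 | 0.298 |
| 5S, 6S | $\Upsilon(10860)$, $\Upsilon(11020)$ | 115 | 204 | 0.076 |
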